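\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Stable phase retrieval from $(4+\varepsilon)M$ measurements\\ in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
About $4M$ intensity measurements are needed to determine every signal in $\CC^M$ up to phase. We show that stability and speed cost almost nothing beyond this. For each $\varepsilon>0$, we design at most $(4+\varepsilon)M$ measurement vectors from which every signal can be reconstructed to relative accuracy $\delta$ in $\cO(M\log M\log(1/\delta))$ operations. Under arbitrary noise, the error is linear in the noise with a constant independent of $M$, and a fixed proportion of the measurements may be corrupted without limit. No such guarantee is possible with $(4+o(1))M$ measurements. This improves the main theorem of Alexeev, Bandeira, Fickus and Mixon in the number of measurements, the error bound, the admissible noise and the runtime.
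\end{abstract}

\section{Introduction}

Let $\Phi=[\varphi_1\cdots\varphi_N]$ be a complex $M\times N$ matrix, and write $\cA(x):=|\Phi^*x|^2$, entrywise. \emph{Phase retrieval} asks for the class $[x]:=\{\omega x:|\omega|=1\}$ of a signal $x\in\CC^M$, given
\[
z=\cA(x)+\nu,
\]
where $\nu\in\RR^N$ is unknown noise. We measure error in the trace norm, $\varrho(u,x):=\|uu^*-xx^*\|_*$. Since $\varrho(u,x)^2=(\|u\|^2+\|x\|^2)^2-4|\langle u,x\rangle|^2$, we have
\begin{equation}\label{eq.metric}
\|x\|\dist(u,[x])\leq\varrho(u,x)\leq(\|u\|+\|x\|)\dist(u,[x]).
\end{equation}
Also, if $\|\Phi\|\leq1$, then diagonalizing $uu^*-xx^*$ gives $\|\cA(u)-\cA(x)\|_1\leq\varrho(u,x)$.

A design that is meant to serve all signals faces three questions:
\begin{itemize}
\item[(i)] How many measurements does it take?
\item[(ii)] How much does it amplify noise?
\item[(iii)] How long does reconstruction take?
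\end{itemize}
Taken alone, (i) is asymptotically settled. Injectivity requires $N\geq(4-o(1))M$~\cite{HMW}, and $4M-4$ generic vectors achieve it~\cite{CEHV}, sharpening~\cite{BCE}. Alexeev, Bandeira, Fickus and Mixon~\cite{ABFM} addressed the three questions together by interfering Gaussian vectors along the edges of an expander graph. Their main theorem uses $\cO(M\log M)$ vectors of norm $\cO(1)$, and provided $\mathrm{NSR}:=\|\nu\|/\|x\|^2\leq C'/\sqrt M$, it guarantees
\begin{equation}\label{eq.abfm}
\frac{\dist(\tilde x,[x])^2}{\|x\|^2}\leq K\sqrt{\frac{M}{\log M}}~\mathrm{NSR}.
\end{equation}
A version for Gabor measurements and a fixed signal appears in~\cite{PS}.

Other work has advanced in three directions. For stability, Cand\`es and Li~\cite{CL} showed that PhaseLift recovers $xx^*$ with error $\cO(\|\nu\|_1)$ from $CM$ Gaussian vectors, scaled so that $\|\Phi\|=\cO(1)$. Such measurements also tolerate a fixed proportion of outliers~\cite{Hand,DR} and admit first-order methods~\cite{CC}. Here $C$ is a large unspecified constant, and merely applying $\Phi$ takes $\Omega(M^2)$ operations. For low redundancy, Bodmann and Hammen gave an explicit design of size $4M-4$~\cite{BH1}, and one of size $6M-3$ with polynomial-time reconstruction and explicit error bounds~\cite{BH2}, while Kech~\cite{Kech} gave $5M-6$ vectors for which PhaseLift always succeeds. None of these comes with a stability constant independent of $M$. For speed, local correlation measurements allow nearly linear time for signals without small entries~\cite{IPSV}, but their stability over all signals necessarily degrades with $M$~\cite{IMP}. Coded diffraction patterns are also fast to apply, and Huang and Li~\cite{HL} recently proved that $\cO(M\log M)$ such measurements suffice for PhaseLift.

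This paper gives one design that has asymptotically the fewest possible measurements, a dimension-free error bound like that of~\cite{CL}, tolerance of outliers, and nearly linear runtime (Theorem~\ref{thm.main}). To our knowledge, dimension-free stability for all signals was not previously available in polynomial time at redundancy near $4$, nor in nearly linear time at any constant redundancy. The constants depend badly on $\varepsilon$, so the result concerns what is possible rather than what is practical.

From~\cite{ABFM} we take the plan of gathering local information, synchronizing it spectrally over an expander, and discarding unusually large coefficients. The main change is that our local measurements are too few to determine the local data, and only confine it to a small subspace. In coding theory, this situation is called list recovery. We borrow from that field the use of subspaces as lists~\cite{GW} and the distribution of symbols along an expander~\cite{ABNNR}; see~\cite{ST} for fast decoders of this kind over finite alphabets. Searching a top eigenspace of bounded dimension is an idea of Kolla~\cite{Kolla}. Other sources are credited where they are used.

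Section~2 presents the design and explains it in the absence of noise. Section~3 gives the reconstruction procedure, the main theorem and its sharpness. Section~4 lists what remains open, and the appendix contains the remaining proofs.

Throughout, $M$ is sufficiently large in terms of $\varepsilon$, and constants may depend on $\varepsilon$ but never on $M$. We write $\|\cdot\|$ for the Euclidean and operator norms, and distances between matrices are taken in the Frobenius norm. An \emph{operation} is an exact arithmetic operation, a square root, a comparison or a Gaussian draw.

\section{The noiseless case}

We will encode $x$ linearly as slightly more than $2M$ coefficients, split these into blocks of constant size $d$, and take slightly more than $2d$ intensity measurements of each block. This is about half of what injectivity on $\CC^d$ requires. The first lemma, a dimension count in the style of~\cite{BCE}, describes what such measurements still reveal.

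\begin{lemma}\label{lem.local}
Let $D$ divide $d$, and put $m:=(2+\frac1D)d$ and $\ell:=2D+1$. There is a $d\times m$ matrix $\Psi$ with $\Psi\Psi^*=I$ such that $q(y):=|\Psi^*y|^2$ has the following properties:
\begin{itemize}
\item[(a)] The semialgebraic cone $Z:=\{(y,y'):q(y)=q(y')\}$ has real dimension at most $2d+1$.
\item[(b)] Every fiber of $q$ spans a complex subspace of dimension at most $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that a generic $\Psi\in\CC^{d\times m}=\RR^{2dm}$ satisfies (a) and (b), using the formula for the dimension of fibers of semialgebraic maps~\cite{BCR}. Replacing $\Psi$ by $(\Psi\Psi^*)^{-1/2}\Psi$ then preserves both properties.

The pairs with $yy^*=y'y'^*$ form a set of dimension $2d+1$. For any other pair, $q(y)=q(y')$ imposes a nontrivial polynomial equation on each column of $\Psi$. The corresponding triples $(y,y',\Psi)$ therefore form a set of dimension at most $4d+(2d-1)m$, whose fiber over a generic $\Psi$ has dimension at most $4d-m\leq2d$. This gives (a).

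If $y_0,\ldots,y_\ell$ are linearly independent, then $\psi\mapsto(\langle y_j,\psi\rangle)_{j=0}^\ell$ is onto $\CC^{\ell+1}$, and so equality of the $\ell+1$ moduli is a condition of codimension $\ell$ on $\psi$. Hence the matrices that violate (b) form a set of dimension at most $2d(\ell+1)+(2d-\ell)m$. This is less than $2dm$, because $\ell(m-2d)>2d$.
\end{proof}

The encoding has to resolve the remaining ambiguity. If it has length $L$, then by (a), the pairs of vectors that cannot be distinguished in any block form a set of real dimension about $2L$ in $\RR^{4L}$. The pairs of encoded signals form a subspace of dimension $4M$. When $L>2M$, one can hope that these sets meet only trivially. The following theorem supplies a fast encoding that stays a constant distance from sets of this size.

\begin{theorem}\label{thm.outer}
There is an absolute constant $C_0\geq1$ and, for $2M\leq L\leq3M$, a random $L\times M$ matrix $B$ with the following properties. Both $B$ and $B^*$ can be applied in $\cO(M\log M)$ operations, and $\|B\|\leq C_0$ with probability $1-o(1)$. Moreover, for all $\theta,s,H>0$ there is $\tau=\tau(\theta,s,H)>0$ for which the following holds. Fix $r\in\{1,2\}$ and $\cZ\subseteq\CC^{L\times r}$. Suppose that for every $t\in(0,1]$, the set $\{Y\in\cZ:\|Y\|_F\leq3C_0\}$ can be covered by $H^Mt^{-\kappa}$ balls of radius $t$, where
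\[
\kappa\leq2r(L-M)-\theta M.
\]
Then with probability $1-o(1)$, every $X\in\CC^{M\times r}$ with singular values in $[s,1]$ satisfies $\dist(BX,\cZ)\geq\tau$.
\end{theorem}

As in~\cite{GLR}, call a matrix $K$ with $L$ rows \emph{$(\beta,c)$-spread} if $\|(Kx)_{S^\mathrm{c}}\|\geq c\|x\|$ for all $x$ and all $|S|\leq\beta L$. Take $\cZ$ to be the vectors with at most $L/4$ nonzero entries. Here $2^L(7C_0/t)^{L/2}$ balls suffice, so the theorem applies with $r=s=\theta=1$ and $\kappa=L/2$. Thus with probability $1-o(1)$, the matrix $B$ is $(\frac14,c_0)$-spread for an absolute constant $c_0>0$.

We also need expanders. For a $\Delta$-regular simple graph on $n$ vertices, let $Q$ be its adjacency matrix divided by $\Delta$. By~\cite[Theorem~1.1]{CGJ}, there is an absolute constant $C_*$ such that for large $n$ and even $\Delta\leq n^{2/3}$, a uniformly random such graph satisfies
\[
\|Q-\tfrac1n\mathbf{1}\mathbf{1}^*\|\leq C_*/\sqrt\Delta
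\]
with probability at least $1-\frac1n$. We call a graph with this property a \emph{$\Delta$-expander}.

\medskip
\noindent\textbf{Measurement Design}
\begin{itemize}
\item Fix an integer $D\geq\max\{2,11/\varepsilon\}$. Put $\ell:=2D+1$, $\Theta:=8\ell(D+1)$ and $c:=c_0/(C_0\sqrt{D+1})$. Take a multiple $\Delta$ of $6D$ so large that $\lambda:=C_*/\sqrt\Delta$ satisfies
\begin{equation}\label{eq.lambda}
\Theta(D+1)\sqrt{2\lambda}<c^2/8.
\end{equation}
Put $d:=\Delta^D$, and take $m$ and $\Psi$ from Lemma~\ref{lem.local}.
\item Put $n:=\lceil(2+\frac1D)M/(Dd)\rceil$ and $L:=Dnd$. Let $E$ be the set of the $nd$ walks $e=(e_0,\ldots,e_D)$ in a $\Delta$-expander on $\{1,\ldots,n\}$.
\item Draw $B$ as in Theorem~\ref{thm.outer}, with rows indexed by $E\times\{1,\ldots,D\}$. Define $y=Ax$ by
\[
y_{e,a}:=\frac{(Bx)_{e,a}}{C_0\sqrt{D+1}}\quad(1\leq a\leq D),\qquad y_{e,0}:=-\sum_{a=1}^Dy_{e,a}.
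\]
\item Let $V:=\{0,\ldots,D\}\times\{1,\ldots,n\}$, and say that $e$ \emph{visits} $i=(a,v)\in V$ if $e_a=v$. The \emph{block} $y_i\in\CC^d$ consists of the entries $y_{e,a}$ for which $e$ visits $i$. Define $\Phi$ by $\Phi^*x:=(\Psi^*(Ax)_i)_{i\in V}$.
\end{itemize}
\medskip

The number of measurements is
\[
N=m|V|=(1+\tfrac1D)(2+\tfrac1D)^2M+\cO(1)\leq(4+\varepsilon)M.
\]
From now on, we work on the event that $\|B\|\leq C_0$ and $B$ is $(\frac14,c_0)$-spread. Then $\|\Phi\|=\|A\|\leq1$, and
\begin{equation}\label{eq.spread}
\sum_{e\in E'}\sum_{a=0}^D|(Ax)_{e,a}|^2\geq c^2\|x\|^2\qquad\text{whenever }E'\subseteq E\text{ and }|E'|\geq\tfrac34|E|.
\end{equation}
In the appendix, we turn the dimension count above into the following statement.

\begin{theorem}\label{thm.stable}
There is a constant $\mu\in(0,1]$ such that, with probability $1-o(1)$,
\[
\big\|(\cA(x)-\cA(x'))_{S^\mathrm{c}}\big\|_1\geq\mu\,\varrho(x,x')
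\]
for all $x,x'\in\CC^M$ and all $S\subseteq\{1,\ldots,N\}$ with $|S|\leq n/24$.
\end{theorem}

So the measurements determine $[x]$, and it remains to find it. By Lemma~\ref{lem.local}(b), noiseless measurements place each block of $Ax$ in a known subspace $W_i\subseteq\CC^d$ of dimension at most $\ell$. The entries $y_{e,0}$ were added to tie these subspaces together.

Consider any subspaces $\{W_i\}_{i\in V}$ of dimension at most $\ell$, and let $P$ be the orthogonal projection onto $\bigoplus_iW_i$. Call a walk $e$ \emph{light} if the diagonal entry of $P$ at $(e,a)$ is at most $\Theta/d$ for every $a$. Since $\Tr P\leq\ell(D+1)n$, at least $\frac78$ of the walks are light. Define self-adjoint matrices $J$ and $T$ by
\begin{equation}\label{eq.T}
(Jy)_{e,a}:=\begin{cases}-\sum_{b\neq a}y_{e,b}&\text{if $e$ is light,}\\0&\text{otherwise,}\end{cases}\qquad T:=PJP.
\end{equation}
Both have norm at most $D$ and can be applied in $\cO(M)$ operations. The matrix $T$ plays the role of the matrix of relative phases in~\cite{ABFM}. Indeed, the entries of $y=Ax$ sum to zero along every walk, so if $Py=y$, then \eqref{eq.spread} gives
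\begin{equation}\label{eq.noiseless}
\langle Ty,y\rangle=\sum_{e\text{ light}}\sum_{a=0}^D|y_{e,a}|^2\geq c^2\|y\|^2.
\end{equation}

We claim that few directions can have this property. For $i=(a,u)$ and $j=(b,v)$, put $G_{ij}:=(Q^{|a-b|})_{uv}$ if $a\neq b$, and $G_{ij}:=0$ otherwise. For $i\neq j$, exactly $dG_{ij}$ walks visit both $i$ and $j$. Each light one contributes a rank-one matrix of norm at most $\Theta/d$ to the block $T_{ij}$, and $T_{ii}=0$. Therefore
\begin{equation}\label{eq.blocks}
\|T_{ij}\|_F\leq\Theta G_{ij}.
\end{equation}
The matrix $G$ is symmetric with row sums $D$, and it lies within $D\lambda$, in operator norm, of a matrix with entries in $\{0,\frac1n\}$. So if $f_i,g_j$ are vectors in a real Hilbert space with all $\langle f_i,g_j\rangle\geq0$, then
\begin{equation}\label{eq.mixing}
\sum_{i,j}G_{ij}\langle f_i,g_j\rangle\leq\frac1n\Big\langle\sum_if_i,\sum_jg_j\Big\rangle+D\lambda\Big(\sum_i\|f_i\|^2\Big)^{1/2}\Big(\sum_j\|g_j\|^2\Big)^{1/2}.
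\end{equation}
The next proof adapts the passage from local to global correlation in~\cite{BRS}.

\begin{lemma}\label{lem.few}
The matrix $T$ has fewer than $r_0:=\lceil\lambda^{-2}\rceil$ eigenvalues that are at least $c^2/8$.
\end{lemma}

\begin{proof}
Otherwise, let the columns of $Y$ be $r_0$ corresponding orthonormal eigenvectors, and let $Y_i$ be the $d\times r_0$ block at $i$. Put $R_i:=Y_i^*Y_i$, $\rho_i:=\Tr R_i$ and $F_i:=R_i/\sqrt{\rho_i}$, with $F_i:=0$ if $\rho_i=0$. Then $\sum_iR_i=I$ and $\sum_i\|F_i\|_F^2\leq\sum_i\rho_i=r_0$. By \eqref{eq.blocks} and Cauchy--Schwarz,
\[
\frac{c^2r_0}{8}\leq\Theta\sum_{i,j}G_{ij}\sqrt{\Tr[R_iR_j]}\leq\Theta\Big(\sum_{i,j}G_{ij}\sqrt{\rho_i\rho_j}\Big)^{1/2}\Big(\sum_{i,j}G_{ij}\Tr[F_iF_j]\Big)^{1/2}.
\]
The first sum on the right is at most $Dr_0$. For the second, put $F:=\sum_iF_i$. Every unit vector $v$ satisfies $v^*Fv\leq\sum_i\sqrt{v^*R_iv}\leq\sqrt{|V|}$, and $\Tr F=\sum_i\sqrt{\rho_i}\leq\sqrt{|V|r_0}$. Hence $\|F\|_F^2\leq|V|\sqrt{r_0}$, and \eqref{eq.mixing} bounds the second sum by $(D+1)\sqrt{r_0}+D\lambda r_0\leq2(D+1)\lambda r_0$. Altogether $c^2/8\leq\Theta(D+1)\sqrt{2\lambda}$, contradicting \eqref{eq.lambda}.
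\end{proof}

By \eqref{eq.noiseless} and Lemma~\ref{lem.few}, the solutions of the linear system $PAx=Ax$ form a space of dimension less than $r_0$. Without noise, phase retrieval thus reduces to a problem in a constant number of unknowns.

\section{The noisy case}

With noise and outliers, reconstruction has three stages. We decode the blocks to subspaces, synchronize these to obtain a constant number of candidate signals, and refine each candidate. The first stage uses a robust form of Lemma~\ref{lem.local}.

\begin{lemma}\label{lem.robust}
For every $t>0$, there is $H_t>0$ such that:
\begin{itemize}
\item[(a)] $\dist((y,y'),Z)^2\leq t^2(\|y\|^2+\|y'\|^2)+H_t\|q(y)-q(y')\|_1$ for all $y,y'\in\CC^d$.
\item[(b)] There is a rule $w\mapsto W_t(w)$, evaluated in $\cO(1)$ operations from a finite table, that assigns to each $w\in\RR^m$ a subspace of dimension at most $\ell$ satisfying
\[
\dist(y,W_t(w))^2\leq t^2\|y\|^2+H_t\|q(y)-w\|_1\qquad\text{for all }y\in\CC^d.
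\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), homogeneity lets us restrict to the unit sphere, where the distance to $Z$ is at most $1$. On the compact set where it is at least $t$, the function $\|q(y)-q(y')\|_1$ is bounded away from zero.

For (b), note that $\|q(y)\|_1=\|y\|^2$. By compactness, each $v\in\RR^m$ with $\|v\|_1=1$ has a radius $s_v>0$ such that $\|q(y)-v\|_1\leq2s_v$ implies $\dist(y,\operatorname{span}q^{-1}(v))\leq t\|y\|$. Cover the $\ell_1$ sphere by finitely many open balls with centers $v$ and radii $s_v$, and let $s$ be the least of these radii. Put $W_t(0):=\{0\}$. For $w\neq0$, put $W_t(w):=\operatorname{span}q^{-1}(v)$, where the ball at $v$ contains $w/\|w\|_1$. If $\|q(y)-w\|_1\leq s\|w\|_1$, then $\dist(y,W_t(w))\leq t\|y\|$ by homogeneity. Otherwise, $\|y\|^2\leq(1+\frac1s)\|q(y)-w\|_1$.
\end{proof}

A block that contains an outlier may be assigned a meaningless subspace. To limit the influence of such blocks, we measure disagreement with the subspaces by the seminorm
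\[
\Lambda(h):=\frac1{\sqrt{|V|}}\sum_{i\in V}\dist\big((Ah)_i,W_i\big)\leq\|h\|.
\]
The next result says that $\Lambda$, together with a constant number of easily computed linear functionals, controls the Euclidean norm.

\begin{theorem}\label{thm.sync}
There is a constant $c_1\in(0,1]$ with the following property. Given any subspaces $\{W_i\}_{i\in V}$ of dimension at most $\ell$, the power method for $T+DI$ finds, in $\cO(M\log M)$ operations and with probability at least $1-M^{-10}$, an orthonormal basis of a subspace $\cU$ of dimension at most $r_0$ whose orthogonal projection $\Pi$ satisfies
\[
\|\Pi Ah\|+\Lambda(h)\geq c_1\|h\|\qquad\text{for all }h\in\CC^M.
\]
\end{theorem}

We can therefore guess $\Pi Ax$ from a net of constant size and approximate $x$ by convex minimization. For this, and again for refinement, we use subgradient steps of geometrically decreasing length, as in Goffin~\cite{Goffin} and Davis, Drusvyatskiy, MacPhee and Paquette~\cite{DDMP}. Given a vector field $g$ and a point $u_0$, \emph{descent with parameters $(\alpha,\alpha',R_0)$} is the iteration
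\begin{equation}\label{eq.descent}
u_{j+1}:=u_j-\frac{\alpha R_j}{2\alpha'^2}\,g(u_j),\qquad R_j:=R_0\Big(1-\frac{\alpha^2}{4\alpha'^2}\Big)^{j/2}.
\end{equation}
We fix the remaining constants as follows:
\begin{equation}\label{eq.constants}
R:=\sqrt{\frac2\mu},\quad\eta:=\frac\mu{30},\quad t_0:=\frac{c_1\eta}{48R},\quad\gamma:=\frac1m\min\Big\{t_0^2,\frac{\eta^2}{192R^2(D+1)}\Big\}.
\end{equation}
Put $k:=\lfloor\gamma N\rfloor$. Then $2R\sqrt{48k/n}\leq\eta$, and in particular $k\leq n/48$. Define
\[
\sigma_k(\nu):=\min_{|S|\leq k}\|\nu_{S^\mathrm{c}}\|_1,\qquad\res(u):=\sigma_k(z-\cA(u)).
\]

\noindent\textbf{Phase Retrieval Procedure} (input: $z$ and an accuracy $\delta\in(0,\frac12)$)
\begin{enumerate}
\item If $\res(0)=0$, output $0$. Otherwise, rescale $z$ so that $\res(0)=1$, and undo this scaling at the end.
\item Put $W_i:=W_{t_0}(z_i)$, where $z_i\in\RR^m$ holds the measurements of block $i$. Compute $\cU$ as in Theorem~\ref{thm.sync}.
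\item For each $w$ in a $\frac{c_1\eta}{16}$-net of the ball of radius $R$ in $\cU$, compute a candidate:
\begin{enumerate}
\item Starting from $0$, run descent with parameters $(\frac{c_1}2,2,R)$ along subgradients of $f_w(u):=\|\Pi Au-w\|+\Lambda(u)$ until $R_j\leq\eta$. Call the result $x_0$.
\item Let $S_0$ index the $\lfloor n/48\rfloor$ largest entries of $\cA(x_0)$. Starting from $x_0$, run descent with parameters $(\frac\mu4,4R,\eta)$ along
\[
g(u):=2\sum_{l\notin S_0}\operatorname{sign}\big((\cA(u)-z)_l\big)\langle u,\varphi_l\rangle\varphi_l
\]
until $R_j\leq\mu\delta/(6R)$. The result is the candidate.
\end{enumerate}
\item Among these candidates and $0$, output one that minimizes $\res$.
\end{enumerate}

The procedure is not told the size of the signal, the size of the noise or the location of the outliers. Our main result is its guarantee.

\begin{theorem}\label{thm.main}
For every $\varepsilon>0$, there are constants $C,\gamma>0$ such that the following holds for all sufficiently large $M$. The Measurement Design has $N\leq(4+\varepsilon)M$ vectors, and with probability $1-o(1)$, it satisfies $\|\Phi\|\leq1$ and the following guarantee. For every $x\in\CC^M$, every $\nu\in\RR^N$ and every $\delta\in(0,\frac12)$, the Phase Retrieval Procedure applied to $z=\cA(x)+\nu$ uses at most $CM\log M\log(1/\delta)$ operations. With probability at least $1-M^{-10}$ over its own random choices, its output satisfies
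\begin{equation}\label{eq.main}
\|x\|\dist(\tilde x,[x])\leq\|\tilde x\tilde x^*-xx^*\|_*\leq C\min_{|S|\leq\gamma N}\|\nu_{S^\mathrm{c}}\|_1+\delta\|x\|^2.
\end{equation}
\end{theorem}

The proof is in the appendix. To compare with \eqref{eq.abfm}, note that our vectors have norm at most $1$ and that $\|\nu\|_1\leq\sqrt N\|\nu\|$. The relative error is therefore $\cO(\sqrt M~\mathrm{NSR})+\delta$ at every noise level. If we allow as many measurements as~\cite{ABFM}, we can repeat the design $p=\lceil\log M\rceil$ times and average. The averaged noise has $\ell_1$ norm at most $\sqrt{N/p}\,\|\nu\|$, and so
\[
\frac{\dist(\tilde x,[x])}{\|x\|}\leq\cO\Big(\sqrt{\frac M{\log M}}~\mathrm{NSR}\Big)+\delta.
\]
Thus the bound that \eqref{eq.abfm} gives for the squared error holds here for the error itself.

Linear dependence on $\|\nu\|_1$ is unavoidable for any design with $\|\Phi\|\leq1$. Indeed, the midpoint of $\cA(x)$ and $\cA(x')$ arises from either signal with $\|\nu\|_1\leq\frac12\varrho(x,x')$, and any estimate has error at least $\frac12\varrho(x,x')$ for one of them. The range of redundancies in Theorem~\ref{thm.main} is also exact.

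\begin{proposition}\label{prop.sharp}
Fix $\gamma\in(0,\frac12)$. Suppose that some design and some procedure, of any runtime, achieve \eqref{eq.main} with probability greater than $\frac12$ for all $x$, $\nu$ and $\delta$. Then $N\geq(\frac4{1-2\gamma}-o(1))M$.
\end{proposition}

\begin{proof}
Put $k=\lfloor\gamma N\rfloor$. If $\cA(x)$ and $\cA(x')$ differ in at most $2k$ entries, then some $z$ differs from each in at most $k$ entries. Applying \eqref{eq.main} to both signals gives $\varrho(x,x')\leq\delta(\|x\|^2+\|x'\|^2)$ for every $\delta$, and so $[x]=[x']$. Hence the design remains injective after $2k$ vectors are deleted, and $N-2k\geq(4-o(1))M$ by~\cite{HMW}.
\end{proof}

In summary, the guarantee of Theorem~\ref{thm.main} can be met with $N\leq(\rho+o(1))M$ measurements if and only if $\rho>4$.

\section{Concluding remarks}

Uniqueness, stability, robustness to outliers and nearly linear runtime all become possible at the same redundancy. Several questions remain.

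First, our constants are not practical. The block size is at least exponential in $1/\varepsilon$, and the table in Lemma~\ref{lem.robust} comes from a compactness argument and is built into the procedure. We have no useful estimate for $C$ or $\gamma$. In particular, we do not know whether an efficient procedure can approach the tradeoff $N/M=4/(1-2\gamma)$ of Proposition~\ref{prop.sharp}.

Second, that proposition uses the outliers. If one asks only for the error bound $C\|\nu\|_1$ with $C$ independent of $M$, then redundancy above $4$ suffices and redundancy below $4$ does not, but we have not decided the case $N=(4+o(1))M$.

Finally, the design is random and built for the purpose. We prove nothing about Gaussian or masked Fourier measurements near redundancy $4$. A fully explicit design may be hard to find: taking $x'=0$ in Theorem~\ref{thm.stable} shows that $\Phi^*$ is spread with constant parameters, and as far as we know, constructing such a matrix explicitly with $\cO(M)$ rows is still open (see~\cite{GLR}).

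\section{Appendix}

\subsection{A fast encoding}

Here we prove Theorem~\ref{thm.outer}. We first build a fast isometry that is almost well enough spread. Improving spread by means of an expander is an idea of Guruswami, Lee and Razborov~\cite{GLR}.

\begin{lemma}\label{lem.K}
There is a random isometry $K\colon\CC^M\to\CC^{L_1}$ with $36M\leq L_1<72M$ such that $K$ and $K^*$ can be applied in $\cO(M\log M)$ operations, and $K$ is $(\log^{-2/3}M,\frac1{12})$-spread with probability $1-o(1)$.
\end{lemma}

\begin{proof}
For a power of two $p$, let $\mathsf H$ be the orthogonal $p\times p$ Walsh--Hadamard matrix, let $\xi$ be a vector of independent random signs, and put $\mathsf U:=\mathsf H\operatorname{diag}(\xi)\mathsf H$. Rudelson and Vershynin~\cite[Lemma~3.5]{RV} proved that for $h_1,\ldots,h_p\in\CC^p$ with entries of modulus at most $1$,
\[
\mathbb E\max_{|I|\leq s}\Big\|\sum_j\xi_j(h_jh_j^*)_{II}\Big\|\leq C\sqrt s\,\log s\log p\,\max_{|I|\leq s}\Big\|\sum_j(h_jh_j^*)_{II}\Big\|^{1/2}.
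\]
For the columns of $\sqrt p\,\mathsf H$, this gives $\mathbb E\max_{|I|\leq s}\|\mathsf U_{II}\|\leq C\sqrt{s/p}\log^2p$. Take $s=2p/\log^5p$. By Markov's inequality, with probability $1-o(1)$ as $p\to\infty$, all these submatrices have norm at most $\frac12$. Writing $P_I$ for the coordinate projection, we then have $\|P_I+\mathsf U^*P_I\mathsf U\|\leq1+\|\mathsf U_{II}\|\leq\frac32$. Hence the isometry $F_px:=(x,\mathsf Ux)/\sqrt2$ puts at most $\frac34$ of the energy of any vector on any $s$ coordinates. That is, $F_p$ is $(\log^{-5}p,\frac12)$-spread.

Now take powers of two $p\in[M,2M)$ and $\Delta_1\in[\log^2M,2\log^2M)$, and put $b:=\Delta_1^8$ and $n_1:=2p/b$. Pad $x$ with zeros, and index the $2p$ entries of $F_px$ by the walks $(v_0,\ldots,v_8)$ in a $\Delta_1$-expander on $n_1$ vertices. For each position $a$ and vertex $v$, apply $\frac13F_b$ to the $b$ entries with $v_a=v$, using the same $F_b$ each time. Every entry is used nine times, so this defines an isometry $K$ with $L_1=36p$ rows. It has the stated cost by the fast Hadamard transform.

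Suppose that $F_p$ and $F_b$ are spread as above, and let $|S|\leq\beta L_1$ with $\beta:=\log^{-2/3}M$. Call $(a,v)$ bad if $S$ contains more than $2b\log^{-5}b$ of its outputs. There are at most $\beta'n_1$ bad pairs, where $\beta':=9\beta\log^5b$. Let $P_a$ project onto the vertices $v$ for which $(a,v)$ is bad, and let $Q_1$ be the normalized adjacency matrix. The proportion of walks whose nine pairs are all bad is
\[
\tfrac1{n_1}\mathbf 1^*P_0Q_1P_1\cdots Q_1P_8\mathbf 1\leq\prod_{a=1}^8\|P_{a-1}Q_1P_a\|\leq\Big(\beta'+\frac{C_*}{\log M}\Big)^8=(\log M)^{-16/3+o(1)}\leq\log^{-5}p.
\]
The other walks therefore carry energy at least $\frac14\|x\|^2$ in $F_px$. Each of them belongs to a pair that is not bad, and such a pair sends at least $\frac19\cdot\frac14$ of its input energy outside $S$. So $\|(Kx)_{S^\mathrm{c}}\|^2\geq\|x\|^2/144$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.outer}]
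Condition on $K$ being spread as in Lemma~\ref{lem.K}. Let $Q_2$ be the normalized adjacency matrix of a $2\lceil\log M\rceil$-expander on $L_1$ vertices. Let $\Gamma$ be the $L\times L_1$ matrix with independent entries $\Gamma_{jl}\sim\CC\mathcal N(0,(Q_2)_{jl})$, and put $B:=\Gamma K$. Since $\Gamma$ has $\cO(M\log M)$ nonzero entries, $B$ has the stated cost.

Bandeira and van Handel~\cite[Theorem~3.1]{BvH} showed that if a matrix with at most $L_1$ rows and columns has independent centered Gaussian entries, whose variances are at most $v$ and sum to at most $1$ in each row and column, then its expected norm is $\cO(1+\sqrt{v\log L_1})$. We apply this to the real and imaginary parts of $\Gamma$, with $v\leq1/\log M$. The norm is a $\sqrt v$-Lipschitz function of standard Gaussians, so concentration gives $\|B\|\leq C_0$ with probability $1-o(1)$.

Next, fix $X$ with singular values in $[s,1]$. We bound the probability that $BX$ falls in a small ball. Let $p_l$ be the rows of $KX$, and again put $\beta:=\log^{-2/3}M$. Set $\Sigma_l:=0$ for the $\lfloor\beta L_1\rfloor$ rows of largest norm, and $\Sigma_l:=p_l^*p_l$ for the others. The latter rows satisfy $\|p_l\|^2\leq2/(\beta L_1)$, and so
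\[
\overline\Sigma:=\frac1{L_1}\sum_l\Sigma_l\succeq\frac{s^2}{144L_1}I,\qquad\sum_l\|\Sigma_l\|_F^2\leq\frac4{\beta L_1}.
\]
Expansion gives
\[
\sum_j\Big\|\sum_l(Q_2)_{jl}\Sigma_l-\overline\Sigma\Big\|_F^2\leq\frac{C_*^2}{\log M}\cdot\frac4{\beta L_1}.
\]
Thus $\sum_l(Q_2)_{jl}\Sigma_l\succeq\frac{s^2}{288L_1}I$ for all but $\cO(s^{-4}M\log^{-1/3}M)$ indices $j$.

The rows of $BX$ are independent complex Gaussian vectors, and row $j$ has covariance $\sum_l(Q_2)_{jl}p_l^*p_l\succeq\sum_l(Q_2)_{jl}\Sigma_l$. So for some $L'=L-o(M)$ that does not depend on $X$, there are $L'$ rows whose joint density is at most $(288L_1/(\pi s^2))^{rL'}$. A ball of radius $t$ in $\CC^{rL'}$ has volume at most $(\pi\mathrm et^2/(rL'))^{rL'}$. Consequently, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq.smallball}
\Pr\big(\|BX-Y\|_F\leq t\big)\leq(C_1t/s)^{2rL'}\qquad\text{for all }Y\text{ and }t>0.
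\end{equation}

Finally, let $\tau\in(0,1)$. The set of admissible $X$ contains a $\tau$-net of size at most $(4/\tau)^{2rM}$. Suppose $\|B\|\leq C_0$ and $\|BX-Y\|_F<\tau$ for an admissible $X$ and some $Y\in\cZ$. Then $\|Y\|_F\leq3C_0$, so $B$ maps a point of the net to within $(C_0+2)\tau$ of one of the $H^M\tau^{-\kappa}$ covering centers. By \eqref{eq.smallball}, the probability of this is at most
\[
(4/\tau)^{2rM}\cdot H^M\tau^{-\kappa}\cdot\big(C_1(C_0+2)\tau/s\big)^{2rL'}\leq C_2^M\tau^{\theta M-o(M)},
\]
where $C_2$ depends only on $s$ and $H$. It suffices to choose $\tau$ with $C_2\tau^{\theta/2}\leq\frac12$.
\end{proof}

\subsection{Stability of the design}

\begin{proof}[Proof of Theorem~\ref{thm.stable}]
We use only the $n':=Dn$ blocks $(a,v)$ with $a\geq1$, which partition the rows of $B$. Let $\cZ\subseteq\CC^{L\times2}$ consist of the matrices $Y$ whose blocks $Y_i$ belong to $Z$, with at most $n/24$ exceptions.

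We first check the covering hypothesis of Theorem~\ref{thm.outer}. A bounded semialgebraic set of dimension at most $j$ can be covered by $\cO(t^{-j})$ balls of radius $t\leq1$~\cite[Chapter~5]{YC}. Let $H_0$ be a constant that works for the unit balls of both $Z$ and $\CC^{d\times2}$. Given $Y\in\cZ$ with $\|Y\|_F\leq3C_0$, put $k_i:=\lfloor\sqrt{n'}\|Y_i\|_F/(3C_0)\rfloor+1$. Then $\sum_ik_i\leq2n'$, so $\prod_ik_i\leq2^{n'}$. There are at most $4^{n'}$ choices for $(k_i)$, and at most $2^{n'}$ for the exceptional set.

Fix these choices. Put $\kappa_i:=4d$ for exceptional blocks and $\kappa_i:=2d+1$ for the others. Since $Z$ is a cone, the possible values of $Y_i$ are covered by $H_0(3C_0k_i/t)^{\kappa_i}$ balls of radius $t/\sqrt{n'}$. Taking products and summing over the choices, we obtain a cover by $(8H_0)^{n'}(6C_0)^{4L}t^{-\kappa}$ balls of radius $t$, where
\[
\kappa:=(2d+1)n'+\frac{4dn}{24}=2L+\frac Ld+\frac L{6D}\leq2L+\frac MD\leq4(L-M)-\frac MD.
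\]
Here we used $d\geq6D$ and $(2+\frac1D)M\leq L\leq3M$. So Theorem~\ref{thm.outer} applies with $r=2$, $\theta=1/D$ and $s:=c_0/(2C_0)$. Let $\tau$ be the resulting constant, and assume that the conclusion of that theorem holds.

Both sides of the desired inequality depend only on $xx^*-x'x'^*$, which has at most one positive and one negative eigenvalue. By diagonalizing, scaling and symmetry, we may assume that $x\perp x'$ and $\|x\|=1\geq\|x'\|$, so that $\varrho(x,x')\leq2$. Put $y:=Bx$ and $y':=Bx'$, let $I$ be the set of our blocks that have no measurement in $S$, and put
\[
\Xi:=\sum_{i\in I}\|q(y_i)-q(y_i')\|_1\leq C_0^2(D+1)\big\|(\cA(x)-\cA(x'))_{S^\mathrm{c}}\big\|_1.
\]
It remains to bound $\Xi$ below by a constant. The blocks outside $I$ contain at most $dn/24\leq L/4$ rows. So if $\|x'\|<s$, then
\[
\Xi\geq\sum_{i\in I}\big(\|y_i\|^2-\|y_i'\|^2\big)\geq c_0^2-C_0^2s^2\geq c_0^2/2.
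\]
If $\|x'\|\geq s$, then $X:=[x~x']$ has singular values in $[s,1]$, and Lemma~\ref{lem.robust}(a) with $t:=\tau/(2C_0)$ gives
\[
\tau^2\leq\dist(BX,\cZ)^2\leq\sum_{i\in I}\dist((y_i,y_i'),Z)^2\leq\tau^2/2+H_t\Xi.
\]
In this case, $\Xi\geq\tau^2/(2H_t)$.
\end{proof}

\subsection{Subspace synchronization}

We begin with a robust version of \eqref{eq.noiseless}.

\begin{lemma}\label{lem.rayleigh}
There is a constant $\xi\in(0,1)$, independent of the subspaces $W_i$, such that if $\|h\|=1$ and $\Lambda(h)\leq\xi$, then $y:=Ah$ satisfies $\langle Ty,y\rangle\geq c^2/2$.
\end{lemma}

\begin{proof}
Let $S:=\{i\in V:\|(y-Py)_i\|>\sqrt{\xi/|V|}\}$. Since $\sum_i\|(y-Py)_i\|\leq\xi\sqrt{|V|}$, we have $|S|\leq\sqrt\xi|V|$. Outside the blocks of $S$, the vector $y-Py$ has norm at most $\sqrt\xi$. At most $d|S|\leq\sqrt\xi(D+1)|E|$ walks visit $S$, and this is at most $|E|/8$ for small $\xi$.

Write $J=J'+J''$, where $J'$ acts on the light walks that avoid $S$ and $J''$ on those that visit it. The entries of $y$ sum to zero along each walk, so \eqref{eq.spread} gives $\langle J'y,y\rangle\geq c^2$. Since $J'$ involves only blocks outside $S$ and $\|y\|\leq1$,
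\[
\langle J'Py,Py\rangle\geq c^2-2D\sqrt\xi.
\]

For $i\neq j$, let $dG''_{ij}$ count the walks that visit $i$, $j$ and $S$, and put $G''_{ii}:=0$. Then $G''_{ij}\leq G_{ij}$ and $\sum_{i,j}G''_{ij}\leq D(D+1)|S|$. With $f_i:=\|y_i\|$, the argument for \eqref{eq.blocks} gives
\[
|\langle J''Py,Py\rangle|\leq\Theta\sum_{i,j}G''_{ij}f_if_j.
\]
Split $f=f'+f''$, where $f'$ keeps the entries larger than $\xi^{-1/6}|V|^{-1/2}$. Then $\|f'\|_1\leq\xi^{1/6}\sqrt{|V|}$ and $\|f\|_1\leq\sqrt{|V|}$, so \eqref{eq.mixing} yields
\[
\sum_{i,j}G''_{ij}f_if_j\leq2\sum_{i,j}G_{ij}f_i'f_j+\sum_{i,j}G''_{ij}f_i''f_j''\leq2(D+1)\xi^{1/6}+2D\lambda+D(D+1)\xi^{1/6}.
\]
By \eqref{eq.lambda}, we have $2\Theta D\lambda\leq c^2/8$. Therefore
\[
\langle Ty,y\rangle\geq\tfrac78c^2-2D\sqrt\xi-\Theta(D+1)(D+2)\xi^{1/6},
\]
which is at least $c^2/2$ for small $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sync}]
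Put $T_+:=T+DI\succeq0$. Draw a standard complex Gaussian matrix $\Omega$ with $r_0$ columns, and let $\cU$ be the range of $T_+^j\Omega$, where $j=\cO(\log M)$ is chosen below. Computing an orthonormal basis of $\cU$ takes $\cO(M\log M)$ operations.

Let $\Omega_1$ be the $r_0\times r_0$ matrix of coordinates of $\Omega$ along the top $r_0$ eigenvectors of $T_+$. This is again standard Gaussian and has constant size, so $\|\Omega_1^{-1}\|>M^{11}$ has probability $\cO(M^{-11})$. Also, $\|\Omega\|>M$ has exponentially small probability. Thus $\|\Omega_1^{-1}\|\|\Omega\|\leq M^{12}$ with probability at least $1-M^{-10}$.

On this event, take a unit vector $v\perp\cU$, and write $T_+^jv=v_1+v_2$, with $v_1$ in the span of those eigenvectors and $v_2$ orthogonal to it. Lemma~\ref{lem.few} gives $\|v_2\|\leq(D+c^2/8)^j$, and $\Omega^*(v_1+v_2)=0$ gives $\|v_1\|\leq M^{12}\|v_2\|$. By Jensen's inequality,
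\[
\langle T_+v,v\rangle\leq\|T_+^jv\|^{1/j}\leq(2M^{12})^{1/j}(D+c^2/8)\leq D+c^2/4,
\]
provided $j$ is a large enough multiple of $\log M$. Hence $\langle Tv,v\rangle\leq\frac{c^2}4\|v\|^2$ for all $v\perp\cU$.

Now suppose $\|h\|=1$ and $\Lambda(h)\leq\xi$. Put $y:=Ah$ and $v:=y-\Pi y$. By Lemma~\ref{lem.rayleigh},
\[
c^2/2\leq\langle Ty,y\rangle\leq\langle Tv,v\rangle+2D\|\Pi y\|\leq c^2/4+2D\|\Pi y\|.
\]
The theorem follows with $c_1:=\min\{\xi,c^2/(8D)\}$.
\end{proof}

\subsection{Subgradient descent}

The following is a variant of the analysis in~\cite{Goffin,DDMP} that allows for an unknown noise floor.

\begin{lemma}\label{lem.descent}
Let $\cX\subseteq\CC^M$ be compact and nonempty, let $0<2\alpha\leq\alpha'$, and let $0\leq b\leq R_0/2$. Suppose that $\|g(u)\|\leq\alpha'$ whenever $\dist(u,\cX)\leq R_0$. Suppose also that whenever $b\leq\dist(u,\cX)\leq R_0$, some nearest point $u'\in\cX$ satisfies
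\[
\Re\langle g(u),u-u'\rangle\geq\alpha\|u-u'\|.
\]
If $\dist(u_0,\cX)\leq R_0$, then the iterates \eqref{eq.descent} satisfy $\dist(u_j,\cX)\leq\max\{R_j,2b\}$ for all $j$.
\end{lemma}

\begin{proof}
Put $d_j:=\dist(u_j,\cX)$ and use induction. If $d_j\geq\max\{b,R_j/2\}$, then expanding the square gives
\[
d_{j+1}^2\leq d_j^2-\frac{\alpha^2R_jd_j}{\alpha'^2}+\frac{\alpha^2R_j^2}{4\alpha'^2}\leq d_j^2-\frac{\alpha^2R_j^2}{4\alpha'^2}\leq\max\{R_{j+1},2b\}^2.
\]
Otherwise, since the step has length at most $R_j/4$, we get $d_{j+1}\leq\frac32\max\{b,R_j/2\}$. This suffices because $R_{j+1}\geq\frac34R_j$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
With probability $1-o(1)$, the design satisfies $\|\Phi\|\leq1$, \eqref{eq.spread} and the conclusion of Theorem~\ref{thm.stable}. Fix such a design, and suppose that the power method in Step~2 succeeds.

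We first count operations. The net has $\cO(1)$ points. Step~3(a) takes $\cO(1)$ iterations and Step~3(b) takes $\cO(\log(1/\delta))$. Each iteration applies $A$ and $A^*$ once, with $\cO(M)$ further operations. Step~2 and the sorting in Steps~1, 3(b) and~4 cost $\cO(M\log M)$. This gives the stated runtime.

\smallskip
\noindent\emph{Reduction to one good candidate.}
Put $\nu_*:=\sigma_k(\nu)=\res(x)$, and let $S$ be a set with $|S|\leq k$ that attains it. Since $2k\leq n/24$, Theorem~\ref{thm.stable} and the triangle inequality give, for every $u$,
\begin{equation}\label{eq.res}
\mu\,\varrho(u,x)\leq\res(u)+\nu_*,\qquad\res(u)\leq\nu_*+\varrho(u,x).
\end{equation}
The first inequality settles the case $\res(0)=0$. Otherwise we may assume $\res(0)=1$, since \eqref{eq.main} is homogeneous. By Step~4 and \eqref{eq.res}, every candidate $u$, including $u=0$, satisfies $\mu\varrho(\tilde x,x)\leq2\nu_*+\varrho(u,x)$. It therefore suffices to find one candidate with
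\begin{equation}\label{eq.goal}
\varrho(u,x)\leq\cO(\nu_*)+\mu\delta\|x\|^2.
\end{equation}
Put $\zeta:=\min\{\mu/2,\;t_0^2/H_{t_0},\;\mu\eta/(16R^2)\}$. If $\nu_*\geq\zeta\|x\|^2$, then $u=0$ works. So assume $\nu_*<\zeta\|x\|^2$. Taking $u=0$ in \eqref{eq.res} then gives $\frac12\leq\|x\|^2\leq R^2$.

\smallskip
\noindent\emph{The coarse estimate.}
At most $k\leq\gamma m|V|$ blocks have a measurement in $S$. For these, we use the bound $\dist((Ax)_i,W_i)\leq\|(Ax)_i\|$, and for the others, Lemma~\ref{lem.robust}(b). Cauchy--Schwarz and \eqref{eq.constants} give
\[
\Lambda(x)\leq\sqrt{\gamma m}\,\|x\|+\big(t_0^2\|x\|^2+H_{t_0}\nu_*\big)^{1/2}\leq3t_0R=\frac{c_1\eta}{16}.
\]
Let $w$ be a point of the net nearest to $\Pi Ax$, so that $f_w(x)\leq c_1\eta/8$. By Theorem~\ref{thm.sync}, we have $f_w(u)+f_w(x)\geq c_1\|u-x\|$ for all $u$. The function $f_w$ is convex and $2$-Lipschitz, so any subgradient $v$ at $u$ satisfies $\|v\|\leq2$ and
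\[
\Re\langle v,u-x\rangle\geq f_w(u)-f_w(x)\geq c_1\|u-x\|-\frac{c_1\eta}4.
\]
This is at least $\frac{c_1}2\|u-x\|$ when $\|u-x\|\geq\eta/2$. Lemma~\ref{lem.descent}, with $\cX=\{x\}$ and $b=\eta/2$, shows that Step~3(a) returns $x_0$ with $\|x_0-x\|\leq\eta$.

\smallskip
\noindent\emph{Refinement.}
Since $\|x_0\|\leq2R$, the entries of $\Phi^*x_0$ outside $S_0$ have modulus at most $2R\sqrt{48/n}$. Hence the surviving outliers $S':=S\setminus S_0$ see little of the signal:
\begin{equation}\label{eq.flat}
\|(\Phi^*x)_{S'}\|\leq\eta+2R\sqrt{48k/n}\leq2\eta.
\end{equation}
Let $\dist(u,[x])\leq\eta$. Then $\|g(u)\|\leq2\|u\|\leq4R$. Let $x'$ be a nearest point of $[x]$, and put
\[
h:=u-x',\qquad v:=\cA(u)-\cA(x),\qquad s_l:=\operatorname{sign}(v_l-\nu_l).
\]
The identity $2\Re\big(a\overline{(a-b)}\big)=|a|^2-|b|^2+|a-b|^2$ gives
\[
\Re\langle g(u),h\rangle\geq\sum_{l\notin S_0}s_lv_l-\|h\|^2.
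\]
For every $l$, we have $s_lv_l\geq|v_l|-2|\nu_l|$. Since $|S\cup S_0|\leq n/24$, Theorem~\ref{thm.stable} and \eqref{eq.metric} show that the indices outside $S\cup S_0$ contribute at least $\mu\|x\|\|h\|-2\nu_*$. For the indices in $S'$, Cauchy--Schwarz and \eqref{eq.flat} give
\[
\|v_{S'}\|_1\leq\|h\|\big(2\|(\Phi^*x)_{S'}\|+\|h\|\big)\leq5\eta\|h\|.
\]
As $\|x\|\geq0.7$ and $6\eta=0.2\mu$, we conclude that
\[
\Re\langle g(u),h\rangle\geq(\mu\|x\|-6\eta)\|h\|-2\nu_*\geq\frac\mu2\|h\|-2\nu_*.
\]
This is at least $\frac\mu4\|h\|$ when $\|h\|\geq b:=8\nu_*/\mu$, and $b\leq\eta/2$ by the choice of $\zeta$. By Lemma~\ref{lem.descent} with $\cX=[x]$, the candidate $u$ from Step~3(b) satisfies
\[
\dist(u,[x])\leq\max\Big\{\frac{\mu\delta}{6R},\frac{16\nu_*}\mu\Big\},
\]
and $\|u\|\leq R+\eta\leq2R$. Finally, \eqref{eq.metric} gives
\[
\varrho(u,x)\leq3R\dist(u,[x])\leq\frac{48R}\mu\,\nu_*+\frac{\mu\delta}2,
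\]
which implies \eqref{eq.goal} because $\|x\|^2\geq\frac12$.
\end{proof}

\end{document}
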